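# A short proof of the Mori–Ueyama matrix factorization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a regular normal element of a graded algebra $S$. Mori and Ueyama proved that noncommutative matrix factorizations of $f$, modulo trivial ones, are equivalent to the totally reflexive $S/(f)$-modules of finite projective dimension over $S$. We give a short, self-contained proof. We view a factorization as a chain of submodules and show, by induction and one pushout, that every such module comes from a chain. No change-of-rings theorem, depth formula, derived category or Hilbert series is used. The proof works for every right noetherian connected graded algebra, and an example shows that the noetherian hypothesis cannot simply be omitted.

## 1. Introduction

### 1.1. The theorem

Let $k$ be a field and $S$ a connected graded $k$-algebra. Let $f\in S$ be homogeneous of positive degree, *regular* (not a zero divisor on either side) and *normal* ($Sf=fS$). Put $A=S/(f)$.

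Unless stated otherwise, modules are finitely generated graded right modules and maps preserve degree. The groups $\operatorname{Hom}$ and $\operatorname{Ext}$ include all degrees. We write $\operatorname{pd}$ for projective dimension and $M^*=\operatorname{Hom}_A(M,A)$.

Following [MU, Definition 2.1 and Remark 2.2], a *noncommutative graded matrix factorization* of $f$ is a sequence $\phi=(\phi^i\colon F^{i+1}\to F^i)_{i\in\mathbb Z}$ of maps between free $S$-modules of a common rank $r$. These modules must have homogeneous bases $e^i_1,\dots,e^i_r$ with

$$\phi^i\phi^{i+1}(e^{i+2}_s)=e^i_sf\qquad\text{for all } i,s. \tag{1}$$

In other words, consecutive matrices multiply to $fI_r$. A morphism is a sequence of maps commuting with the $\phi^i$. This defines the category $\operatorname{NMF}^{\mathbb Z}_S(f)$.

Put $\operatorname{Coker}\phi=\operatorname{Coker}\phi^0$. It is killed by $f$, so it is an $A$-module.

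For a free module $F$ there are two trivial factorizations, whose maps alternate between $1$ and $f$. In $\phi_F$ the zeroth map is $1$, and in ${}_F\phi$ it is $f$. Put

$$\mathcal F=\{\phi_F \mid F \text{ free}\},\qquad \mathcal G=\{\phi_F\oplus{}_H\phi \mid F,H\text{ free}\},\qquad \mathcal P=\{\text{free }A\text{-modules}\}.$$

The quotient of a category by such a class is formed by killing the morphisms that factor through an object of the class.

An $A$-module $M$ is *totally reflexive* if the natural map $M\to M^{**}$ is bijective and

$$\operatorname{Ext}^{>0}_A(M,A)=0=\operatorname{Ext}^{>0}_{A^{\rm op}}(M^*,A).$$

Let $\operatorname{TR}^{\mathbb Z}_S(A)$ be the category of totally reflexive $A$-modules $M$ with $\operatorname{pd}_SM<\infty$.

**Theorem.** *Suppose that $S$ is right noetherian. Then $\operatorname{Coker}$ induces equivalences*

$$\operatorname{NMF}^{\mathbb Z}_S(f)/\mathcal F\;\simeq\;\operatorname{TR}^{\mathbb Z}_S(A),\qquad \operatorname{NMF}^{\mathbb Z}_S(f)/\mathcal G\;\simeq\;\operatorname{TR}^{\mathbb Z}_S(A)/\mathcal P .$$

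The main theorem of Mori and Ueyama [MU, Theorem 1.3; Theorems 6.5 and 6.6] is the case where $S$ is a graded quotient of a right noetherian connected graded algebra of finite global dimension. Such an $S$ is right noetherian and connected, so the Theorem contains their result.

### 1.2. Earlier proofs

The commutative case, over a regular local ring, is due to Eisenbud [Ei]; see [Yo, Chapter 7] for its categorical form. Cassidy, Conner, Kirkman and Moore [CCKM] treated noetherian AS-regular algebras. These proofs rest on the Auslander–Buchsbaum formula.

Mori and Ueyama allow $S$ to have infinite global dimension. They obtain resolutions of length one from a derived change-of-rings isomorphism. To show that the resulting matrices are square, they use the theorem of Stephenson and Zhang [StZ] on Hilbert series and Gelfand–Kirillov dimension.

Chen [Ch, Theorem 3] proved an ungraded triangle equivalence of stable categories over an arbitrary ring, with projective modules in place of free modules of equal rank. He obtains it by restricting a larger equivalence, whose proof uses a change-of-rings theorem for Gorenstein projective modules [Ch, §2]. Sun and Zhang [SuZ] extended Chen's work to more than two factors, and graded versions appear in [CDR, §4].

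Frank and Schulze [FS] give a categorical treatment. They take the homological input as an axiom [FS, Assumption 1.1], which for modules again comes from a change-of-rings formula.

### 1.3. What is new

The substantial point in the Theorem is that a module in $\operatorname{TR}^{\mathbb Z}_S(A)$ has projective dimension at most one over $S$. The proofs above get this from a separate theorem about depth or change of rings. Here it follows from the factorizations themselves. By induction, the first $A$-syzygy of the module comes from a factorization. That factorization embeds the syzygy in a second free module, and the pushout of the two embeddings finishes the proof.

The other steps also become shorter.

| Task | In [MU] | Here |
|---|---|---|
| Extend objects and morphisms to all $i\in\mathbb Z$ | Four computations with the normalizing automorphism (Theorem 4.4) | Multiply two submodules by powers of $f$ |
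| Show the ranks are equal | Hilbert series, GK dimension and [StZ] (§6) | The inclusions $Ff\subseteq G\subseteq F$ |
| Prove total reflexivity | An exactness computation and dual left factorizations (Lemmas 2.4, 5.7–5.9) | Quotients of a chain and one extension formula |
| Prove $\operatorname{pd}_SM\le1$ | A bimodule Ext computation, derived adjunction and nonvanishing of top Ext (Lemmas 5.13, 5.15) | Induction and one pushout |

The new rank argument is what removes the auxiliary algebra of finite global dimension from the hypotheses.

The individual tools are classical. Describing a factorization by one monomorphism goes back to [Ei] and is explicit in [BFNS] and [FS]. Periodic chains of lattices are familiar from the theory of hereditary orders. The rank argument is the strong rank condition for noetherian rings [La, §1]. The pushout is the one used in the dual form of Schanuel's lemma and in the approximation theory of Auslander and Buchweitz [AB]. Step 4 below is the usual lifting argument, as in [Yo] and [MU].

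Section 2 contains the whole proof. Besides elementary homological algebra, it uses two textbook facts: graded projective modules over a connected graded algebra are free, and a regular normal element can be inverted. Section 3 gives three complements, including a short proof of the other theorem announced in the introduction of [MU], invariance under twisting.

## 2. Proof of the Theorem

### Step 1. Factorizations are chains

A *pair* $(F,G)$ consists of free $S$-modules with

$$Ff\subseteq G\subseteq F.$$

A morphism $(F,G)\to(F',G')$ is a map $u\colon F\to F'$ with $u(G)\subseteq G'$.

Let $Q=S[f^{-1}]$ be the Ore localization at the powers of $f$. It is a $\mathbb Z$-graded ring containing $S$, and conjugation by $f$ is an automorphism of $S$. Inside $F\otimes_SQ$, define the *chain* of a pair by

$$L^{2n}=Ff^n,\qquad L^{2n+1}=Gf^n\qquad(n\in\mathbb Z).$$

Then $L^{i+1}\subseteq L^i$ and $L^{i+2}=L^if$. Each $L^i$ is free: if $(e_s)$ is a homogeneous basis of $F$ or $G$, then $(e_sf^n)$ is one of $Ff^n$ or $Gf^n$.

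**Lemma 1.** *Sending a pair to the inclusions $(L^{i+1}\hookrightarrow L^i)_{i\in\mathbb Z}$ is an equivalence from the category of pairs to $\operatorname{NMF}^{\mathbb Z}_S(f)$.*

*Proof.* Ignoring degrees, $S^r\oplus S$ cannot embed in $S^r$. Otherwise, iterating the embedding would give an infinite direct sum of copies of $S$ inside the noetherian module $S^r$. So $Ff\subseteq G\subseteq F$ forces $\operatorname{rank}G=\operatorname{rank}F$. The bases $(e_sf^n)$ satisfy (1), and the chain is a factorization.

A morphism $u$ of pairs gives a morphism of chains by restricting $u\otimes Q$. Conversely, if $(\mu^i)$ is a morphism of chains, then $\mu^0$ is a morphism of pairs. It determines every $\mu^i$, since $\mu^i(x)=\mu^0(xf^n)f^{-n}$ for large $n$. So the functor is fully faithful.

Now let $\phi$ be any factorization. By (1), each $\phi^i\phi^{i+1}$ becomes invertible over $Q$, and hence so does each $\phi^i$. Use these isomorphisms to identify every $F^i\otimes_SQ$ with $F^0\otimes_SQ$. The $\phi^i$ become inclusions, and (1) gives $F^{i+2}=F^if$. Thus $\phi$ is isomorphic to the chain of $(F^0,F^1)$. ∎

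Under this equivalence, $\operatorname{Coker}$ sends $(F,G)$ to $F/G$. The trivial factorizations $\phi_F$ and ${}_F\phi$ correspond to $(F,F)$ and $(F,Ff)$.

### Step 2. Cokernels are totally reflexive

For the chain of a pair, put $C^i=L^i/L^{i+2}$ and $Z^i=L^i/L^{i+1}$. Each $C^i=L^i/L^if$ is a free $A$-module, each $Z^i$ has $\operatorname{pd}_SZ^i\le1$, and $Z^0=F/G$. There are exact sequences of $A$-modules

$$0\to Z^{i+1}\to C^i\to Z^i\to0\qquad(i\in\mathbb Z). \tag{2}$$

**Lemma 2.** *For every pair, $F/G\in\operatorname{TR}^{\mathbb Z}_S(A)$.*

*Proof.* We first show that the dual of (2) is exact. Let $h\in(Z^{i+1})^*$. Since $L^{i+1}$ is free, $h$ lifts to an $S$-linear map $u\colon L^{i+1}\to S$, and $u(L^if)=u(L^{i+2})\subseteq Sf$. So

$$v(x)=u(xf)f^{-1}$$

defines a map $L^i\to S$ extending $u$. It is $S$-linear because $xaf=(xf)(f^{-1}af)$ for $a\in S$. Its reduction modulo $f$ is an element of $(C^i)^*$ extending $h$.

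Splicing the sequences (2), and their duals, shows that the complex

$$\cdots\to C^1\to C^0\to C^{-1}\to C^{-2}\to\cdots$$

and its dual are both exact. The left half resolves $Z^0$, so $\operatorname{Ext}^{>0}_A(Z^0,A)=0$. Also,

$$\cdots\to(C^{-2})^*\to(C^{-1})^*\to(Z^0)^*\to0$$

is a free resolution. Dualizing its free part gives back $C^{-1}\to C^{-2}\to\cdots$, whose only cohomology is $Z^0\subseteq C^{-1}$. Hence the natural map $Z^0\to(Z^0)^{**}$ is bijective, and $\operatorname{Ext}^{>0}_{A^{\rm op}}((Z^0)^*,A)=0$. ∎

### Step 3. Every module in $\operatorname{TR}^{\mathbb Z}_S(A)$ is a cokernel

**Lemma 3.** *Let $M$ be an $A$-module with $\operatorname{pd}_SM<\infty$ and $\operatorname{Ext}^{>0}_A(M,A)=0$. Then $M\cong F/G$ for some pair $(F,G)$.*

*Proof.* We use induction on $n=\operatorname{pd}_SM$. If $n\le1$, write $M=F/G$ with $F$ free over $S$. Then $G$ is finitely generated and projective, hence free. It contains $Ff$ because $Mf=0$.

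Suppose that $n\ge2$. Choose an exact sequence

$$0\to N\to P\to M\to0$$

with $P$ free over $A$. Then $\operatorname{Ext}^{>0}_A(N,A)=0$. Since $A=S/fS$, we have $\operatorname{pd}_SP\le1$, and so $\operatorname{pd}_SN\le n-1$. By induction, $N$ comes from a pair. Sequence (2) for that pair, with $i=-1$, has the form

$$0\to N\to P'\to N'\to0,$$

where $P'$ is free over $A$ and $\operatorname{pd}_SN'\le1$.

The pushout $E$ of $P\leftarrow N\to P'$ lies in two exact sequences of $A$-modules:

$$0\to P\to E\to N'\to0,\qquad\qquad 0\to P'\to E\to M\to0.$$

The first gives $\operatorname{pd}_SE\le1$. The second splits, because $\operatorname{Ext}^1_A(M,P')=0$. So $M$ is a direct summand of $E$, and $\operatorname{pd}_SM\le1$. This contradicts $n\ge2$. ∎

### Step 4. Morphisms

By Lemmas 2 and 3, $(F,G)\mapsto F/G$ is an essentially surjective functor from pairs to $\operatorname{TR}^{\mathbb Z}_S(A)$. It is full: a map $F/G\to F'/G'$ lifts to a map $F\to F'$, and any lift carries $G$ into $G'$. It remains to find the morphisms killed in each of the two target categories.

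Let $u\colon(F,G)\to(F',G')$ induce $\bar u\colon F/G\to F'/G'$. If $\bar u=0$, then $u(F)\subseteq G'$, so $u$ factors as

$$(F,G)\xrightarrow{\ 1\ }(F,F)\xrightarrow{\ u\ }(F',G').$$

Conversely, objects of $\mathcal F$ have zero cokernel. With Lemma 1, this proves the first equivalence.

Now suppose that $\bar u$ factors through a free $A$-module. Write that module as $H/Hf$ with $H$ free over $S$. By fullness, the two factors lift to

$$(F,G)\xrightarrow{\ a\ }(H,Hf)\xrightarrow{\ b\ }(F',G').$$

Then $u-ba$ induces zero, so it factors through $(F,F)$. Hence $u$ factors through $(F,F)\oplus(H,Hf)$, which lies in $\mathcal G$. Conversely, objects of $\mathcal G$ have free cokernel. This proves the second equivalence, and the Theorem. ∎

## 3. Complements

### 3.1. The AS-regular case

Theorems 6.5 and 6.6 of [MU] also restate the result for a noetherian AS-regular algebra $S$, say of dimension $m+1$. This restatement uses two standard facts, which are also taken as background in [MU]; see [Lev], [Ye] and [Jø]. First, $A$ is noetherian AS-Gorenstein of dimension $m$. Second, local duality identifies the graded $k$-dual of $H^i_{\mathfrak m}(M)$ with a shift of $\operatorname{Ext}_A^{m-i}(M,A)$, as graded vector spaces.

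So $M$ is maximal Cohen–Macaulay exactly when $\operatorname{Ext}^{>0}_A(M,A)=0$. Every module has finite projective dimension over $S$, so Lemmas 2 and 3 give

$$\operatorname{TR}^{\mathbb Z}_S(A)=\operatorname{TR}^{\mathbb Z}(A)=\operatorname{CM}^{\mathbb Z}(A).$$

Here the last two categories consist of all totally reflexive modules and all maximal Cohen–Macaulay modules. The targets in the Theorem are therefore $\operatorname{CM}^{\mathbb Z}(A)$ and its stable category.

### 3.2. The noetherian hypothesis cannot be omitted

In [CCKM, §2] it is asserted that, over any locally finite connected graded algebra, the two free modules in a twisted matrix factorization have equal rank. Mori and Ueyama noted a gap in the argument and described the assertion as unclear [MU, Remark 4.7]. The following example, built from Leavitt's relations [Lea], disproves it. It also shows that the Theorem fails in that generality.

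Choose a nonzero vector space $W$ with $W\cong W\oplus W$. The inclusions and projections give elements $x_1,x_2,y_1,y_2$ of $R=\operatorname{End}_kW$ with

$$y_ix_j=\delta_{ij},\qquad x_1y_1+x_2y_2=1.$$

Let $S\subseteq R[t]$ be the $k$-subalgebra generated by the elements $X_i=x_it$ and $Y_i=y_it$, graded by $\deg t=1$. It is connected and locally finite. The element $f=t^2=Y_1X_1$ is central and regular, and

$$\begin{pmatrix}X_1&X_2\end{pmatrix}\begin{pmatrix}Y_1\\Y_2\end{pmatrix}=f,\qquad \begin{pmatrix}Y_1\\Y_2\end{pmatrix}\begin{pmatrix}X_1&X_2\end{pmatrix}=fI_2 .$$

This is a factorization in the sense of [CCKM], with ranks $1$ and $2$.

The second identity shows that $G=X_1S+X_2S$ is free of rank $2$, and the first shows that $Sf\subseteq G$. So $(S,G)$ is a pair. Step 2 uses neither the noetherian hypothesis nor equality of ranks, so $M=S/G$ lies in $\operatorname{TR}^{\mathbb Z}_S(A)$. The resolution $0\to G\to S\to M\to0$ gives

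$$\dim_k\operatorname{Tor}_0^S(M,k)-\dim_k\operatorname{Tor}^S_1(M,k)=1-2=-1.$$

For $\phi\in\operatorname{NMF}^{\mathbb Z}_S(f)$, the map $\phi^0$ is an injection between free modules of equal rank, so the same difference for $\operatorname{Coker}\phi$ is $0$. Thus $M$ is not the cokernel of any such $\phi$.

### 3.3. Invariance under twisting

Here $S$ is any $\mathbb N$-graded $k$-algebra, and the homogeneous element $f$ need not be regular or normal. Factorizations are still defined by (1).

A *twisting system* is a family $(\theta_i)_{i\in\mathbb Z}$ of graded linear automorphisms of $S$, with $\theta_0=\mathrm{id}$, such that

$$\theta_i(a\,\theta_j(b))=\theta_i(a)\,\theta_{i+j}(b)\qquad(a\in S_j,\ b\in S).$$

The rule $m*a=m\,\theta_{\deg m}(a)$ defines the twisted algebra $S^\theta$. It also turns each graded $S$-module $M$ into an $S^\theta$-module $M^\theta$. As in [MU], we use Zhang's theorem [Zh, Proposition 2.5 and Theorem 3.1]: this operation, which changes neither the underlying graded spaces nor the maps, is an equivalence of graded module categories, with inverse given by $(\theta_i^{-1})$.

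**Proposition** (cf. [MU, Theorem 1.2]). *If $\theta_i(f)\in k^\times f$ for all $i$, then twisting gives an equivalence $\operatorname{NMF}^{\mathbb Z}_S(f)\simeq\operatorname{NMF}^{\mathbb Z}_{S^\theta}(f)$.*

*Proof.* For homogeneous elements $e_s$ of a module $F$, we have

$$\sum_s e_s*a_s=\sum_s e_s\,\theta_{\deg e_s}(a_s).$$

Each $\theta_i$ is bijective, so $F$ and $F^\theta$ have the same homogeneous bases.

It is enough to require each equation (1) up to a nonzero scalar, since the scalars can be removed by rescaling the basis vectors successively, working outward from $i=0,1$. But $e*f$ is a nonzero scalar multiple of $ef$ for every homogeneous $e$. So a sequence of maps is a factorization over $S$ exactly when its twist is one over $S^\theta$. The morphisms are the same by Zhang's theorem. ∎
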